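\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbf}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The Permutation Criterion for Chebyshev Mappings]{A Short Proof of the
Permutation Criterion for Generalized Chebyshev Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of K\"{u}\c{c}\"{u}ksakall{\i}'s criterion for the
polynomial mapping $P_{\mf{g}}^k$ of a semisimple complex Lie algebra $\mf{g}$
of rank $n$ to permute $\F_q^n$. The proof takes place entirely in
characteristic $p$ and involves no counting of fixed points.
\end{abstract}

\maketitle

A polynomial mapping in $n$ variables with integer coefficients is called
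exceptional when it permutes $\F_p^n$ for infinitely many primes $p$. Lidl and
Wells \cite{lidlwells} found nontrivial examples for every $n$, which belong to
the Lie algebras $A_n$. K\"{u}\c{c}\"{u}ksakall{\i} \cite{kucuksakalli} obtained
examples from every simple complex Lie algebra $\mf{g}$, by determining exactly
when the generalized Chebyshev mapping $P_{\mf{g}}^k$ permutes $\F_q^n$.

His proof, the only one we know of for general $\mf{g}$, goes through
characteristic zero. It counts the complex fixed points of $P_{\mf{g}}^q$ by
subdividing a simplex, places them in a cyclotomic field, and shows that
reduction modulo a prime ideal maps them bijectively onto $\F_q^n$; see also the
recent account in \cite[\S2]{aack}. In this note we show that all of these steps
can be left out. They are replaced by two applications of a single product over
the Weyl group. The only result quoted in the proof is the one that is needed to
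define $P_{\mf{g}}^k$.

The ideas involved have a long history. Our model is the substitution
$x=t+t^{-1}$ for Dickson polynomials, extended to $A_n$ in \cite{lidlwells}.
Analogous arguments for elliptic curves are given by Bell et al.\ \cite{bell}
and by Fan \cite{fan}. The description of $\F_q^n$ by Frobenius-stable orbits in
a torus is familiar from Steinberg's theory of semisimple conjugacy classes
(\cite[\S6]{steinberg}, \cite[\S3.7]{carter}). Our two lemmas are instances of
standard facts on quotients by finite groups \cite[V, \S2]{bourbakiAC}, and we
prove both directly. The product of linear forms in the second one is the Galois
resolvent, as used by Noether \cite{noether}.

Let $\mf{g}$ be a semisimple complex Lie algebra of rank $n\ge1$ with Weyl group
$W$. We write weights as integer column vectors in the basis of fundamental
weights $\omega_1,\ldots,\omega_n$. A weight $\lambda$ gives the Laurent
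monomial $\mb{z}^\lambda=z_1^{\lambda_1}\cdots z_n^{\lambda_n}$, and $w\in W$
acts on Laurent polynomials by $\mb{z}^\lambda\mapsto\mb{z}^{w(\lambda)}$. Put
\[
\varPhi=(\varphi_1,\ldots,\varphi_n),\qquad
\varphi_j(\mb{z})=\sum_{\lambda\in W\omega_j}\mb{z}^\lambda .
\]
The exponential form of Chevalley's theorem reads as follows.

\begin{theorem}[{\cite[VI, \S3.4, Thm.~1]{bourbaki}}]\label{chevalley}
Let $A$ be $\Z$ or a field. Every $W$-invariant element of
$A[z_1^{\pm1},\ldots,z_n^{\pm1}]$ equals $G(\varPhi(\mb{z}))$ for a unique
$G\in A[x_1,\ldots,x_n]$.
\end{theorem}

The case of a field is just the case $A=\Z$ with scalars extended, since the
orbit sums of monomials are a basis of the invariants over any $A$. For
$k\ge1$, the theorem applied to the invariants $\varphi_j(z_1^k,\ldots,z_n^k)$
yields a unique polynomial mapping $P_{\mf{g}}^k$ with integer coefficients such
that
\begin{equation}\label{def}
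P_{\mf{g}}^k(\varPhi(z_1,\ldots,z_n))=\varPhi(z_1^k,\ldots,z_n^k).
\end{equation}
These are the mappings of Veselov \cite{veselov} and of Hoffman and Withers
\cite{hoffwith}; the usual analytic definition is recovered by putting
$z_j=e^{2\pi i\omega_j}$.\footnote{In \cite{kucuksakalli} the sum $\varphi_j$ is
indexed by $w\in W$. Each weight must be counted only once, as it is in
\cite{aack}. Counting repetitions rescales the coordinates and destroys
integrality: the first component of $P_{A_2}^2$ would become $x_1^2/2-2x_2$.}

\medskip

We use the following notation.

The integer $q$ is a power of a prime $p$, and
$\bar{P}_{\mf{g}}^k:\F_q^n\to\F_q^n$ is the map induced by $P_{\mf{g}}^k$. The
letter $K$ stands for any field containing $\F_q$, and $\mb{1}=(1,\ldots,1)$.

The $n\times n$ identity matrix is $I_n$, and $T_w\in\mathrm{GL}_n(\Z)$ is the
matrix of $w\in W$. Its columns are $w(\omega_1),\ldots,w(\omega_n)$.

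If $\mb{t}$ is an $n$-tuple of units of a commutative ring and $M$ is an
$n\times n$ integer matrix with columns $\mu_1,\ldots,\mu_n$, then
$\mb{t}^M=(\mb{t}^{\mu_1},\ldots,\mb{t}^{\mu_n})$. With tuples multiplied
coordinatewise, we have $(\mb{t}^M)^{M'}=\mb{t}^{MM'}$ and
$\mb{t}^{M+M'}=\mb{t}^M\mb{t}^{M'}$.

We abbreviate $\mb{t}^{kI_n}$ to $\mb{t}^k$ and $\mb{t}^{T_w}$ to $\mb{t}^w$.
Thus $w$ acts on Laurent polynomials by $f(\mb{z})\mapsto f(\mb{z}^w)$, and
$\varPhi(\mb{z}^w)=\varPhi(\mb{z})$.

\medskip

Since \eqref{def} is an identity over $\Z$, it gives a commutative diagram for
every $K$.
\[
\begin{CD}
(K^*)^n @>{\varPhi}>> K^n\\
@V{\mb{t}\,\mapsto\,\mb{t}^k}VV @VV{P_{\mf{g}}^k}V\\
(K^*)^n @>{\varPhi}>> K^n
\end{CD}
\]

We can now state the criterion. There is no restriction on $p$ or on $k\ge1$.

\begin{theorem}[{\cite[Thm.~2]{kucuksakalli}}]\label{main}
The map $\bar{P}_{\mf{g}}^k$ permutes $\F_q^n$ if and only if all the matrices
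$qI_n-T_w$, $w\in W$, are invertible modulo $k$.
\end{theorem}

Before proving it, we recall how it leads to exceptionality. Both corollaries
are due to K\"{u}\c{c}\"{u}ksakall{\i}.

\begin{corollary}\label{order}
If $k$ is prime to $q^s-1$ whenever $s$ is the order of an element of $W$, then
$\bar{P}_{\mf{g}}^k$ permutes $\F_q^n$.
\end{corollary}
\begin{proof}
Otherwise some $qI_n-T_w$ is singular modulo a prime $\ell$ dividing $k$. Then
$q$ is an eigenvalue of $T_w$ over $\F_\ell$, so $\ell$ divides $q^s-1$, where
$s$ is the order of $w$.
\end{proof}

\begin{corollary}\label{exist}
Let $e$ be the exponent of $W$. Then $P_{\mf{g}}^k$ is exceptional for every
prime $k>e+1$.
\end{corollary}
\begin{proof}
By Dirichlet's theorem, infinitely many primes $p$ have multiplicative order
$k-1>e$ modulo $k$. Corollary~\ref{order} applies to each of them with $q=p$.
\end{proof}

The proof of Theorem~\ref{main} uses two lemmas, which come from one
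observation. Let $R=\F_q[z_1^{\pm1},\ldots,z_n^{\pm1}]$, and let
$F(\mb{z},\mb{y})\in R[\mb{y}]$, where $\mb{y}$ is a list of new variables. The
group $W$ permutes the factors of the product below. So
Theorem~\ref{chevalley}, applied to the coefficient of each monomial in
$\mb{y}$, gives a polynomial $N\in\F_q[\mb{x},\mb{y}]$ with
\begin{equation}\label{norm}
\prod_{w\in W}F(\mb{z}^w,\mb{y})=N(\varPhi(\mb{z}),\mb{y}).
\end{equation}

\begin{lemma}\label{lift}
Every $\mb{a}\in\F_q^n$ equals $\varPhi(\mb{t})$ for some field
$K\supseteq\F_q$ and some $\mb{t}\in(K^*)^n$.
\end{lemma}
\begin{proof}
If the elements $\varphi_j-a_j$ all lie in a maximal ideal $\mf{m}$ of $R$, take
$K=R/\mf{m}$ and let $\mb{t}$ be the image of $\mb{z}$. If not, then
$\sum_j f_j\cdot(\varphi_j-a_j)=1$ for some $f_j\in R$. Apply \eqref{norm} to
$F=\sum_j f_j(\mb{z})y_j$. At $\mb{y}=\mb{0}$ every factor is $0$. At
$\mb{y}=\varPhi(\mb{z})-\mb{a}$ every factor is $1$, because $\varPhi$ is
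invariant. By the uniqueness in Theorem~\ref{chevalley},
\[
N(\mb{x},\mb{0})=0\qquad\text{and}\qquad N(\mb{x},\mb{x}-\mb{a})=1 .
\]
These identities contradict each other at $\mb{x}=\mb{a}$.
\end{proof}

\begin{lemma}\label{orbit}
Let $\mb{t},\mb{u}\in(K^*)^n$. Then $\varPhi(\mb{u})=\varPhi(\mb{t})$ if and
only if $\mb{u}=\mb{t}^w$ for some $w\in W$.
\end{lemma}
\begin{proof}
The condition is sufficient because $\varPhi$ is invariant. Suppose that
$\varPhi(\mb{u})=\varPhi(\mb{t})$, and let $F=y_0-\sum_{j=1}^n z_jy_j$. By
\eqref{norm},
\[
\prod_{w\in W}F(\mb{u}^w,\mb{y})=\prod_{w\in W}F(\mb{t}^w,\mb{y}).
\]
Substituting $y_0=\sum_j u_jy_j$ makes the left side zero. As
$K[y_1,\ldots,y_n]$ is a domain, some factor on the right becomes zero too,
which says that $\mb{u}=\mb{t}^w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $M_w=qI_n-T_w$ and $D=\prod_{w\in W}\det M_w$. The condition in the theorem
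is that $\gcd(k,D)=1$. Since $\det T_w=\pm1$, we have $D\equiv\pm1\pmod p$.

Let $\mb{t}\in(K^*)^n$. In characteristic $p$ we have
$\varphi_j(\mb{t})^q=\varphi_j(\mb{t}^q)$, so $\varPhi(\mb{t})$ lies in
$\F_q^n$ exactly when $\varPhi(\mb{t}^q)=\varPhi(\mb{t})$. By
Lemma~\ref{orbit},
\begin{equation}\label{rational}
\varPhi(\mb{t})\in\F_q^n
\quad\Longleftrightarrow\quad
\mb{t}^{M_w}=\mb{1}\ \text{ for some }w\in W.
\end{equation}

Suppose that $\gcd(k,D)=1$, and choose $m\ge1$ with $km\equiv1\pmod D$. Given
$\mb{a}\in\F_q^n$, write $\mb{a}=\varPhi(\mb{t})$ by Lemma~\ref{lift}. Then
$\mb{t}^{M_w}=\mb{1}$ for some $w$, by \eqref{rational}. Raising this to the
integer matrix $DM_w^{-1}$ gives $\mb{t}^D=\mb{1}$. Hence
\[
P_{\mf{g}}^m(P_{\mf{g}}^k(\mb{a}))=\varPhi(\mb{t}^{km})=\varPhi(\mb{t})=\mb{a}.
\]
So $\bar{P}_{\mf{g}}^k$ is injective, and it permutes the finite set $\F_q^n$.

Suppose instead that a prime $\ell$ divides both $k$ and some $\det M_w$. Choose
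an integer row vector $\mb{v}\not\equiv\mb{0}\pmod\ell$ with
$\mb{v}M_w\equiv\mb{0}\pmod\ell$. Since $p\nmid D$, we have $\ell\ne p$, so
$K=\overline{\F}_q$ contains a root of unity $\zeta$ of order $\ell$. The point
$\mb{t}=(\zeta^{v_1},\ldots,\zeta^{v_n})$ satisfies
\[
\mb{t}^{M_w}=\mb{1},\qquad \mb{t}\ne\mb{1},\qquad \mb{t}^k=\mb{1}.
\]
By the first property and \eqref{rational}, $\varPhi(\mb{t})$ lies in $\F_q^n$,
as does $\varPhi(\mb{1})$. By the second and Lemma~\ref{orbit}, these two points
are distinct, since $W$ fixes $\mb{1}$. By the third, $P_{\mf{g}}^k$ sends both
to $\varPhi(\mb{1})$. So $\bar{P}_{\mf{g}}^k$ is not a permutation.
\end{proof}

The Frobenius identity for $\varphi_j$ and the choice of an inverse exponent $m$
also appear in \cite{kucuksakalli}. The saving comes from Lemma~\ref{lift}. Once
each point of $\F_q^n$ is lifted to the torus directly, there is no need to know
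that $P_{\mf{g}}^q$ has $q^n$ complex fixed points, or how they behave under
reduction.

\end{document}
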